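\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\LN}{\mathrm{LN}}
\newcommand{\Tr}{\mathrm{Tr}}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divisor}{div}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\car}{char}
\DeclareMathOperator{\Norm}{N}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Counting points of bounded height on hyperelliptic curves\\ over function fields: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

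\maketitle

\begin{abstract}
We give a short proof of the bound of Gillibert, Hallouin and Levin for the number of rational points of bounded height on elliptic and hyperelliptic curves over function fields. The points in one $2$-descent class are counted by the irreducible components of a single intersection of quadrics. The proof does not use the Mordell conjecture over function fields. It applies to every non-constant curve $y^2=f(x)$ with $f$ monic of odd degree, and it halves the term of the exponent that involves the height of $f$.
\end{abstract}


\section{Introduction}

Fix an algebraically closed field $k$ with $\car(k)\neq 2$, and write $K=k(B)$ for the function field of a smooth projective irreducible curve $B/k$ of genus $g$. Let
$$
f=X^d+a_{d-1}X^{d-1}+\dots+a_0\in K[X]
$$
be separable, with $d\geq 3$ odd, and let $\CC$ be the smooth projective $K$-curve with affine equation $y^2=f(x)$. For a positive integer $c$, the set to be counted is
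$$
\CC(K)_{\leq c}:=\{(x_1,y_1)\in\CC(K)\mid \deg x_1\leq c\},
$$
where $\deg x_1$ is the degree of the polar divisor $(x_1)_\infty$ on $B$. The curve $\CC$ is called \emph{constant} if it is isomorphic over $K$ to the base change of a $k$-curve.

Gillibert, Hallouin and Levin \cite{GHL} bounded the size of this set explicitly, and applied their method to integral points and to torsion in Jacobians over finite fields. This note gives a simpler proof of their main theorem, in a slightly stronger form.

\subsection*{Counting rational points}

The bound involves the following invariants. The height of $f$ is
$$
h_B(f):=-\sum_{v\in B}\min\{0,v(a_0),\dots,v(a_{d-1})\}.
$$
The algebra $A:=K[X]/(f)$ is the ring of rational functions on a smooth projective $k$-curve $C_f$, whose number of irreducible components is denoted by $\omega(f)$. Writing $J$ for the Jacobian of $\CC$ and $\Tr_{K/k}(J)$ for its $K/k$-trace, we put
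$$
\LN(J):=J(K)/\Tr_{K/k}(J)(k),\qquad r_2:=\rk_\Z\LN(J)+\dim_{\F_2}\LN(J)[2].
$$
The group $\LN(J)$ is finitely generated by \cite{LN}. Lastly, for a smooth projective $k$-curve $Y$ and a real number $n\geq 0$, we set
$$
\lambda_Y(n):=
\begin{cases}
\max\{n-g_Y,\frac{n}{2}\} & \text{if $Y$ is irreducible, of genus $g_Y$,}\\
n+\omega-1 & \text{if $Y$ has $\omega\geq 2$ irreducible components.}
\end{cases}
$$

\begin{theorem}
\label{thm:main}
Suppose that $\CC$ is not constant. Let $s$ be the number of points of $B$ at which some coefficient of $f$ has a pole. Given a positive integer $c$, put
$$
m:=g+\min\left\{c,\left\lfloor\frac{c+s}{2}\right\rfloor\right\},
\qquad
\Lambda:=\lambda_{C_f}\left(dm+\tfrac12h_B(f)\right)+\lambda_B(m)+1.
$$
Then $|\CC(K)_{\leq c}|\leq 2^{\Lambda+r_2}$.
\end{theorem}

The quantity called $\Omega(c,f,g)$ in \cite{GHL} is $\lambda_{C_f}(d(c+g)+h_B(f))$. The functions $\lambda_Y$ are increasing, and $m\leq c+g$. If $K=k(t)$ and $f\in k[t][X]$, then $g=0$ and $s\leq 1$, so that $m\leq\lceil c/2\rceil$. Both parts of their theorem therefore follow.

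\begin{corollary}[{cf.\ \cite[Theorem~1.1]{GHL}}]
\label{cor:GHL}
Suppose that $\CC$ is not constant, and let $c$ be a positive integer.
\begin{enumerate}
\item[(1)] One has
$$
|\CC(K)_{\leq c}|\leq 2^{\Omega(c,f,g)+\max\{c,\frac12(c+g)\}+1+r_2}.
$$
\item[(2)] If $K=k(t)$ and $f\in k[t][X]$, then
$$
|\CC(K)_{\leq c}|\leq 2^{\Omega\left(\left\lceil\frac c2\right\rceil,f,0\right)+\left\lceil\frac c2\right\rceil+1+r_2}.
$$
\end{enumerate}
\end{corollary}

Each of the hypotheses (A1), (A2), (A3) of \cite{GHL} implies that $\CC$ is not constant. When $\car(k)>0$ and $d\geq 5$ those hypotheses also exclude isotrivial curves, which we do not need to do.

The plan of the proof is due to \cite{GHL}: fix a $2$-descent class, clear denominators by a square, and combine Riemann-Roch and Clifford's theorem on $C_f$ with a B\'ezout estimate. The parity argument for poles and the final count of classes also come from that paper. We simplify the count inside one class, which is the bulk of their proof, in three ways.

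First, the count in \cite{GHL} is made in a space containing the functions $w^2(x_1-\theta)$, where $\theta$ is the image of $X$ in $A$. There one constructs a projected Veronese variety and the image of a weighted projective space, bounds their degrees, divides an open part of their intersection into disjoint closed pieces, and applies the refined B\'ezout theorem. We take square roots as the unknowns instead. This leaves the single condition
$$
(x_0-\theta)z^2+\theta w^2\in K,
$$
where $(x_0,y_0)$ is a fixed point of the class. These are the usual equations of a $2$-covering (see \cite{Cassels,BS}). Read over $k$, they form a system of quadrics in a projective space of dimension at most $\Lambda$, and such a system has at most $2^\Lambda$ irreducible components.

Second, \cite{GHL} needs to know beforehand that there are finitely many points of bounded height. In genus at least $2$ this is deduced there from the Mordell conjecture over function fields, proved by Manin, Grauert and Samuel. We only need the fact that a constant curve cannot dominate $\CC$. It has a short classical proof, the same in every genus and characteristic (Lemma~\ref{lem:rigid}).

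Third, one argument covers all cases. It needs no second descent map for the points with $y_1=0$, and it is not run again over $\PP^1$. The Riemann-Roch space for $z$ is defined by rounding a divisor, so N\'eron models and \'etale cohomology do not appear.

\subsection*{Structure of the paper}

Section~\ref{sec:count} contains the whole proof. After standard facts on heights and $2$-descent in \S\ref{sec:heights} and \S\ref{sec:descent}, we count the points of one class in \S\ref{sec:oneclass} and sum over the classes in \S\ref{sec:mainproof}.


\section{Counting rational points}
\label{sec:count}

From now on $\CC$ is not constant, and $c$, $s$, $m$, $\Lambda$ are as in Theorem~\ref{thm:main}. Let $\pi:C_f\to B$ be the map of degree $d$ given by $K\subset A$, and let $\Norm:A\to K$ be the norm. Thus $\Norm(x_1-\theta)=f(x_1)$ for all $x_1\in K$. Floors and ceilings of divisors are taken coefficient by coefficient.

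\subsection{Heights and Riemann-Roch spaces}
\label{sec:heights}

On the curve $C_f$ we have
\begin{equation}
\label{eq:height}
\deg\,(\theta)_\infty=h_B(f).
\end{equation}
Indeed, extend a valuation $v\in B$ to a field containing the roots $e_1,\dots,e_d$ of $f$. By Gauss's lemma,
$$
\min\{0,v(a_0),\dots,v(a_{d-1})\}=\sum_{i=1}^d\min\{0,v(e_i)\}=\sum_{Q\in\pi^{-1}(v)}\min\{0,\ord_Q\theta\},
$$
and \eqref{eq:height} follows by summing over $v$.

If $n\geq 0$ and $D$ is a divisor of degree at most $n$ on a smooth projective irreducible $k$-curve $Y$, then
\begin{equation}
\label{eq:RR}
\dim L(D)\leq\lambda_Y(n)+1\leq n+1.
\end{equation}
This is trivial if $L(D)=0$. Otherwise it follows from Riemann-Roch when $D$ is non-special, and from Clifford's theorem when $D$ is special \cite[IV.1.3 and IV.5.4]{Hartshorne}.

\subsection{The $2$-descent classes}
\label{sec:descent}

Let $P_0=(x_0,y_0)\in\CC(K)$ with $y_0\neq 0$, and put $\xi:=x_0-\theta$. Since $\Norm(\xi)=y_0^2$, this is a unit of $A$. The \emph{class of $P_0$} is the set of points $(x_1,y_1)\in\CC(K)$ such that
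\begin{equation}
\label{eq:class}
x_1-\theta=\xi u^2\qquad\text{for some } u\in A.
\end{equation}
We allow $u$ to be a zero divisor, so a class may contain points with $y_1=0$. The next lemma is the easy part of $2$-descent (see \cite{Schaefer}), with its usual proof.

\begin{lemma}
\label{lem:descent}
If $P_1=(x_1,y_1)\in\CC(K)$ and $[P_1-P_0]\in 2J(K)$, then $P_1$ lies in the class of $P_0$.
\end{lemma}

\begin{proof}
We solve \eqref{eq:class} in each field factor $F$ of $A$. Let $e$ be the image of $\theta$ in $F$. If $x_1=e$, take $u=0$ in $F$. Otherwise $P_0$ and $P_1$ avoid the divisor $\divisor(x-e)=2W-2\infty$ on $\CC_F$, where $W=(e,0)$.

As $\CC(K)\neq\emptyset$, every element of $J(K)$ is represented by a $K$-rational divisor, which can be moved away from $W$ and $\infty$. So $P_1-P_0=2D+\divisor(\psi)$, with $D$ and $\psi$ defined over $K$ and with $D$ and $\divisor(\psi)$ avoiding $W$ and $\infty$. Weil reciprocity \cite[Chap.~III]{Serre} states that $\varphi(\divisor\psi)=\psi(\divisor\varphi)$ for functions whose divisors have disjoint supports. Taking $\varphi=x-e$ gives
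$$
\frac{x_1-e}{x_0-e}=\varphi(D)^2\,\psi(2W-2\infty)=\left(\varphi(D)\frac{\psi(W)}{\psi(\infty)}\right)^2,
$$
which is a square in $F$.
\end{proof}

\subsection{Upper bound for the points of one class}
\label{sec:oneclass}

\begin{theorem}
\label{thm:oneclass}
The class of $P_0$ contains at most $2^\Lambda$ points of $\CC(K)_{\leq c}$.
\end{theorem}

The proof uses two lemmas, neither of which is new. The first is a standard form of B\'ezout's inequality (compare \cite{HS}). The second rests on the argument with torsion points that underlies Chow's theory of the $K/k$-trace \cite{Chow,Conrad}. Lang \cite{Lang} applied that theory in a similar way to points of bounded height on curves.

\begin{lemma}
\label{lem:quadrics}
A subset of $\PP^n_k$ defined by the vanishing of a family of quadratic forms has at most $2^n$ irreducible components.
\end{lemma}

\begin{proof}
Give a closed set the weight $\sum_V 2^{\dim V}\deg V$, where $V$ runs over its irreducible components. If a quadric does not contain $V$, then the components of its intersection with $V$ have dimension $\dim V-1$ and total degree at most $2\deg V$ \cite[I.7.7]{Hartshorne}. Hence intersecting with a quadric never increases the weight. Our set is obtained by finitely many such steps from $\PP^n$, which has weight $2^n$, and each of its components has weight at least $1$.
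\end{proof}

\begin{lemma}
\label{lem:rigid}
If $T$ is a smooth projective irreducible $k$-curve, then every $K$-morphism $\phi:T_K\to\CC$ is constant.
\end{lemma}

\begin{proof}
Suppose that $\phi$ is not constant, and consider $\phi_*:\Jac(T)_K\to J$. Its kernel on $\overline{K}$-points is a closed subgroup of an abelian variety, so its torsion points are Zariski dense in it. All torsion points of $\Jac(T)$ are defined over $k$. The kernel is therefore $H(\overline K)$ for a reduced closed $k$-subgroup $H\subset\Jac(T)$, and $\phi_*$ induces a morphism $(\Jac(T)/H)_K\to J$ that is injective on $\overline K$-points.

Choose $t_0\in T(k)$, embed $\CC$ in $J$ by $P\mapsto[P-\phi(t_0)]$, and let $\Gamma$ be the image of $T$ in $\Jac(T)/H$ under $t\mapsto[t-t_0]$. Then $\phi$ factors as $T_K\to\Gamma_K\to\CC$, and the second map is bijective on $\overline K$-points. So the extension $K(\Gamma)/K(\CC)$ is purely inseparable, of degree $q$ say (with $q=1$ in characteristic $0$). It follows that
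$$
K\cdot k(\Gamma)^q\subset K(\CC)\subset K(\Gamma)=K\cdot k(\Gamma).
$$
Since $k$ is perfect, $k(\Gamma)^q$ is the function field of a $k$-curve and has index $q$ in $k(\Gamma)$. Comparing degrees gives $K(\CC)=K\cdot k(\Gamma)^q$. Thus $\CC$ is a constant curve, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oneclass}]
Take any divisor $G$ of degree $m$ on $B$, and define a divisor on $C_f$ by
$$
E:=\pi^*G+\left\lfloor\tfrac12\bigl(\divisor(\xi)+(\theta)_\infty\bigr)\right\rfloor.
$$
On each component of $C_f$, the degree of $E$ is at most that of $\pi^*G+\frac12(\theta)_\infty$. The latter degrees are non-negative, and by \eqref{eq:height} their sum is $dm+\frac12h_B(f)$. Applying \eqref{eq:RR} on $B$ and on each component of $C_f$, we see that the spaces $L(G)\subset K$ and $L(E)\subset A$ satisfy
$$
\dim L(G)\leq\lambda_B(m)+1,\qquad \dim L(E)\leq\lambda_{C_f}\left(dm+\tfrac12h_B(f)\right)+1.
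$$
Hence the projective space $\PP(L(G)\oplus L(E))$ over $k$ has dimension at most $\Lambda$. Inside it, let
$$
Z:=\{[w:z]\mid \xi z^2+\theta w^2\in K\}.
$$
This set is defined by the quadratic forms $\ell(\xi z^2+\theta w^2)$, where $\ell$ runs over the $k$-linear forms on $A$ that vanish on $K$. By Lemma~\ref{lem:quadrics}, it has at most $2^\Lambda$ irreducible components.

On the open subset $Z_0\subset Z$ where $w\neq 0$, define
\begin{equation}
\label{eq:Phi}
\Phi([w:z]):=\left(\frac{\xi z^2+\theta w^2}{w^2},\ \frac{y_0\Norm(z)}{w^d}\right).
\end{equation}
If this pair is $(x_1,y_1)$, then $x_1-\theta=\xi(z/w)^2$, and taking norms gives $f(x_1)=y_1^2$. So $\Phi$ maps $Z_0$ to $\CC(K)$. The theorem now follows from the next two claims.

\medskip
\emph{Claim 1: the image of $\Phi$ contains every $(x_1,y_1)\in\CC(K)_{\leq c}$ in the class of $P_0$.}

Let $D:=\lceil\frac12(x_1)_\infty\rceil$, so that $\deg D\leq c$. At a pole $v$ of $x_1$ where the coefficients of $f$ are regular we have $2v(y_1)=d\,v(x_1)$, so $v(x_1)$ is even. Thus $x_1$ has at most $s$ poles of odd order, and $\deg D\leq(c+s)/2$. Together these bounds give $\deg(G-D)\geq g$.

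By Riemann-Roch there is a nonzero $w\in L(G-D)\subset L(G)$. Both $w^2$ and $w^2x_1$ then lie in $L(2G)$. With $u$ as in \eqref{eq:class}, put $z:=wu$. Then
$$
\xi z^2=w^2x_1-w^2\theta\in L\bigl(2\pi^*G+(\theta)_\infty\bigr).
$$
Since orders of vanishing are integers, this means that $z\in L(E)$. Hence $[w:z]$ and $[w:-z]$ belong to $Z_0$. Their images under $\Phi$ have first coordinate $x_1$, and have opposite second coordinates because $d$ is odd. One of them is therefore $(x_1,y_1)$.

\medskip
\emph{Claim 2: if $p\neq p'$ are points of $Z_0$ on the same irreducible component of $Z$, then $\Phi(p)=\Phi(p')$.}

Any two points of an irreducible variety lie on an irreducible curve in it \cite[\S 6]{Mumford}. After normalizing, we get a smooth projective irreducible $k$-curve $T$ and a morphism $T\to Z$ whose image contains $p$ and $p'$. All but finitely many points of $T(k)$ map into $Z_0$.

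Choose $k$-bases of $L(G)$ and $L(E)$. In the resulting coordinates, $w$ and $\Norm(z)$ are forms of degrees $1$ and $d$ with coefficients in $K$. On $Z$, the element $\xi z^2+\theta w^2$ equals its first coordinate in the $K$-basis $1,\theta,\dots,\theta^{d-1}$ of $A$, which is a quadratic form with coefficients in $K$. So \eqref{eq:Phi} defines two rational functions on $T_K$, which are regular and agree with $\Phi$ at every point of $T(k)$ above $Z_0$. These points are dense in $T_K$, so the two functions satisfy $y^2=f(x)$ and define a morphism $T_K\to\CC$. This morphism is constant by Lemma~\ref{lem:rigid}, whence $\Phi(p)=\Phi(p')$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{sec:mainproof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Partition $\CC(K)_{\leq c}$ according to the image of $[P-\infty]$ in $J(K)/2J(K)$. A part that contains a point $P_0$ with $y_0\neq 0$ has at most $2^\Lambda$ elements, by Lemma~\ref{lem:descent} and Theorem~\ref{thm:oneclass}. Any other part consists of points $(x_1,0)$ with $x_1$ a root of $f$ in $K$, so it has at most $\omega(f)\leq\Lambda\leq 2^\Lambda$ elements.

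The group $\Tr_{k(B)/k}(J)(k)$ is divisible, being the group of points of an abelian variety over an algebraically closed field. Therefore $J(K)/2J(K)\simeq\LN(J)/2\LN(J)$. This group has order $2^{r_2}$, so there are at most $2^{r_2}$ parts.
\end{proof}

\begin{remark}
The same reasoning gives the bound of \cite[Theorem~2.4]{GHL} for each fiber of the descent map $\delta$ defined there. Indeed, $\delta(x_1,y_1)$ is represented by $x_1-\theta$ in every factor of $A$ where this element is nonzero. So a fiber of $\delta$ either lies in the class of one of its points, or contains only points with $y_1=0$. In both cases it has at most $2^\Lambda$ points in $\CC(K)_{\leq c}$.
\end{remark}


\end{document}
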